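\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Distinguishing the Higgs Insertions of Two-Loop Neutrino Mass Models\\ in Arbitrary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-loop neutrino mass diagrams of the Zee-Babu type fall into four left-right symmetric classes, according to where the Higgs legs are attached. Collider signatures that single out a class have so far relied on the smallest gauge multiplets. We remove this restriction. At tree level, the Dalitz density of the decay $H\to\eta\eta Z$ of the central scalar, normalized to $\Gamma(H\to\eta\eta)$, is a rational function whose limit at infinity counts the Higgs legs at the scalar vertex. This holds for any representations, any number of multiplets and any mixing. The limit and the poles together separate all four classes, and we derive tests that use only the physical $Z$ spectrum. We also list all representations of the class with a Higgs leg at the scalar vertex, obtain their group factor in closed form, and restore a logarithm missing from the published mass formula.
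\end{abstract}

\maketitle

\noindent{\bf Introduction.}
A Majorana neutrino mass enters the standard model (SM) through the Weinberg operator~\cite{Weinberg}, which contains
\begin{equation}
{\cal L}_5\supset-\frac{\kappa_{ab}}{\Lambda}\,\nu_a\nu_b\,\phi^0\phi^0+{\rm H.c.},
\end{equation}
with $\langle\phi^0\rangle=v/\sqrt2$ and $v=246$~GeV. Any diagram that generates it has two Higgs legs. The low-energy operator does not record where they were attached.

Consider the two-loop skeleton of Refs.~\cite{ZB}. It has two neutrino vertices $\nu\eta_k\to\psi_k$ ($k=1,2$), a Yukawa vertex $\psi_1\psi_2\to H$, and a top vertex $H\to\eta_1\eta_2$. The $\psi_k$ are fermions, while $\eta_k$ and $H$ are scalars. A Higgs leg can sit on any of the five lines, and renormalizability allows at most one at the top vertex. We denote the numbers of legs by $n_{\psi_k}$, $n_{\eta_k}$, $n_H$ and $n_V$. Each absorbed $\phi^0$ lowers $T_3$ by $1/2$ along the arrows. There are four left-right symmetric placements, shown as classes (a)--(d) in Table~\ref{tbl}.

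Aristizabal Sierra {\it et al.}~\cite{Sierra} classified the two-loop diagrams and tabulated their quantum numbers up to isospin triplets. Class (d), noted in Ref.~\cite{Angel}, was realized by Cao, Chen, Ma, Yan and Zhang~\cite{Cao} in three models, (A), (B) and (C). They showed how to tell it from (a)--(c) at the LHC, provided that the loop particles are in the simplest representations. Their signatures are the $W$-mediated production of $H$ with its isospin partner, and the decay $H\to\eta\eta h$.

Neither signature works in general. Model cA8 of Ref.~\cite{Klein} has the same leptoquark $(3,2,\frac16)$ as model (C) and a diquark $(6,3,-\frac13)$. Two components of this diquark are produced together through a $W$, yet the Higgs legs sit on the quark lines, so the model is of class (a). The decay $H\to\eta\eta h$ proceeds in every class through the free couplings $|\phi|^2|H|^2$ and $|\phi|^2|\eta|^2$. Production rates can identify the multiplet of a doubly charged scalar~\cite{Aguila}, but the same multiplet occurs in several classes. We know of no later work that lifts the restriction of Ref.~\cite{Cao}.

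In this paper we lift it by emitting a $Z$ boson, whose couplings are fixed by gauge invariance. Let $\Gamma_2$ and $\Gamma_3$ be the widths of $H\to\eta_1\eta_2$ and $H(p)\to\eta_1(k_1)\eta_2(k_2)Z(q)$. We write $m,m_1,m_2$ for the scalar masses, $s=(k_1+k_2)^2$ and $s_{1,2}=(k_{1,2}+q)^2$. The observable is the function $F$ defined by
\begin{equation}
\frac1{\Gamma_2}\frac{d\Gamma_3}{ds_1ds_2}=\frac{F(s_1,s_2)}{16\pi^2v^2\,\lambda_K^{1/2}(m^2,m_1^2,m_2^2)},
\label{eq:def}
\end{equation}
where $\lambda_K$ is the K\"all\'en function. We establish three results for arbitrary color, isospin and hypercharge.
\begin{itemize}
\item[(I)] $F$ is a rational function that tends to $n_V^2$ at infinity. This separates (d) from (a)--(c), however many further multiplets mix with $H$ and $\eta_k$.
\item[(II)] If the only mixings are those in the diagram and the masses are generic, two different classes never give the same $F$ on an open part of the Dalitz plot.
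\item[(III)] Within the physical region, the classes obey the formulas in Table~\ref{tbl}, the inequalities (\ref{eq:dbound}) and (\ref{eq:cbound}), and the slope rule (\ref{eq:slope}).
\end{itemize}
A pair-production sum rule covers the case where the decay is closed. The Appendix gives all representations of class (d) and their neutrino mass.

Several tools are borrowed. The identity behind (I) is one of the relations between Goldstone couplings and three-point couplings in a broken gauge theory~\cite{CLT,Brod}. Electroweak radiation was proposed as a probe of quantum numbers and mixing in Ref.~\cite{Hook}, and longitudinal bosons as a probe of Higgs couplings in Ref.~\cite{Henning}. Result (III) exploits a radiation zero~\cite{BB}. Our contribution is to determine the Higgs insertions with them.

\begin{table*}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}\hline
Class & $(n_{\psi_k},n_{\eta_k},n_H,n_V)$ & Partner poles of $F$ & $F$ at infinity & $N_0(x)$ for two-state mixing\\ \hline
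(a) & $(1,0,0,0)$ & none & 0 & $0$\\ \hline
(b) & $(0,1,0,0)$ & in $s_1$ and $s_2$ & 0 & $4\omega\Delta\,x/[X(2\Delta-X)]$\\ \hline
(c) & $(0,0,2,0)$ & in $s$ & 0 & $2\omega\Delta/(x+\Delta)$\\ \hline
(d) & $(0,0,1,1)$ & in $s$ & 1 & $1+\omega\Delta/(x+\Delta)$\\ \hline
\end{tabular}
\caption{The four classes, labeled as in Ref.~\cite{Cao}, and their signatures in $H\to\eta\eta Z$. Here $x=m^2-s$ and $X=x+m_Z^2$, while $\omega$ is a mixing probability and $\Delta$ a squared-mass splitting. $N_0$ is defined in Eq.~(\ref{eq:N0}). No entry depends on the representations.\label{tbl}}
\end{table*}

~\\
\noindent{\bf Collider Phenomenology for Arbitrary Representations.}

\noindent{\it $Z$ emission.}
We work at tree level and away from the resonance bands, so that widths can be dropped. No expansion in $v$, $m_Z$ or the mixing angles is made. We assume that
\begin{itemize}
\item[(i)] the theory is renormalizable, has the SM gauge group, and only $\phi$ has a vacuum expectation value;
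\item[(ii)] $H$ and $\eta_k$ are complex fields that mix neither with $\phi^0$ nor with their own conjugates, as is automatic if they are electrically charged.
\end{itemize}

For each leg, collect all the fields that mix with it. Call the mass eigenstates of the three sets $H_i$, $\eta_{1c}$ and $\eta_{2d}$, with index 0 for the observed particles. On each set the $Z$ couples through the Hermitian matrix $g_Z\hat z$, where $\hat z=T_3-Qs_W^2$ and $g_Z=2m_Z/v$. The cubic couplings are
\begin{equation}
-{\cal L}\supset g_i^{cd}\,\eta_{1c}^\dagger\eta_{2d}^\dagger H_i+{\rm H.c.},\qquad g\equiv g_0^{00}\neq0,
\end{equation}
with an extra factor $1/2$ if the two $\eta$ sets coincide. The color tensor of the vertex and the symmetry factor are common to $\Gamma_2$ and $\Gamma_3$, and cancel in Eq.~(\ref{eq:def}).

By (i) there is no $H\eta\eta Z$ vertex. A vertex with one scalar and two vectors exists only for the SM Higgs boson. In unitary gauge the $Z$ is therefore emitted from one of the three legs, with a scalar as the intermediate state. Adding these diagrams gives ${\cal M}=-g_Zg\,\epsilon^*\!\cdot J$, where
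\begin{align}
J&=(2p-q)A-(2k_1+q)B_1-(2k_2+q)B_2,\nn\\
A&=\sum_i\frac{a_i}{m_{H_i}^2-s},\qquad
B_k=\sum_c\frac{b_{kc}}{s_k-m_{\eta_{kc}}^2},
\label{eq:J}
\end{align}
and
\begin{equation}
a_i=\frac{g_i^{00}\hat z_{i0}}{g},\quad
b_{1c}=\frac{\hat z_{0c}\,g_0^{c0}}{g},\quad
b_{2d}=\frac{\hat z_{0d}\,g_0^{0d}}{g}.
\end{equation}
We insert $\Gamma_2=|g|^2\lambda_K^{1/2}/(16\pi m^3)$ and $d\Gamma_3=\sum|{\cal M}|^2ds_1ds_2/(256\pi^3m^3)$ into Eq.~(\ref{eq:def}). The polarization sum yields
\begin{align}
F&=4|q\cdot J|^2-4m_Z^2\,J\cdot J^*,\label{eq:F}\\
q\cdot J&=(m^2-s)A-\sum_{k}(s_k-m_k^2)B_k.\nn
\end{align}
Since $s+s_1+s_2$ is constant, $F$ is rational in $s_1$ and $s_2$. Its values on any open part of the Dalitz plot thus determine its poles and its behavior at infinity.

~\\
\noindent{\it Model discrimination.}
Let $s_1,s_2\to\infty$ with a fixed positive ratio. The functions $A$ and $B_k$ fall as $1/s_1$ and the scalar products grow at most as $s_1$. Hence $J\cdot J^*\to0$, and
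\begin{equation}
q\cdot J\to\sum_ia_i-\sum_cb_{1c}-\sum_db_{2d}.
\label{eq:res}
\end{equation}
Each sum runs over a complete set, so it can be evaluated in the basis of gauge eigenstates. There $\hat z$ is diagonal, and its $Qs_W^2$ parts cancel by charge conservation. In Eq.~(\ref{eq:res}), each contribution to $g$ is thereby weighted with $T_3(H)-T_3(\eta_1)-T_3(\eta_2)$ for the gauge fields involved.

This weight is 0 for a cubic term of the gauge-invariant potential. It is $+1/2$ for a quartic term with $\phi^0$ replaced by its vacuum value, and $-1/2$ for one with $\phi^{0*}$. Assumption (i) permits nothing else. Splitting $g=g^{(0)}+g^{(+)}+g^{(-)}$ accordingly, we find
\begin{equation}
F\to\left|\frac{g^{(+)}-g^{(-)}}{g}\right|^2.
\label{eq:plateau}
\end{equation}
This formula allows several diagrams to coexist. From now on we consider a model of definite class, meaning that its top vertex is the only term coupling the three sets. Then $g=g^{(+)}$ in (d) and $g=g^{(0)}$ in (a)--(c), so $F\to n_V^2$. This proves (I).

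For (II), choose electric charges that contribute to the neutrino mass diagram. Every scalar line with a Higgs leg then has nonzero mixing. By generic masses we mean that each set is nondegenerate and that no partner lies exactly where $\lambda_K(m^2,m_{H_i}^2,m_Z^2)$, or its analogue for $\eta_k$, vanishes. Near $s=m_{H_i}^2$, Eq.~(\ref{eq:F}) gives
\begin{equation}
F\simeq\frac{4|a_i|^2\lambda_K(m^2,m_{H_i}^2,m_Z^2)}{(s-m_{H_i}^2)^2}.
\end{equation}
Thus $F$ has a partner pole in $s$ exactly when $a_i\neq0$ for some $i\neq0$.

Let $\chi=\sum_iw_iH_i$ be the gauge field that enters the top vertex, and $z_\chi$ its eigenvalue of $\hat z$. Then
\begin{equation}
a_i=\frac{w_i\hat z_{i0}}{w_0},\qquad \sum_ia_i=z_\chi,\qquad a_0=\hat z_{00}.
\label{eq:ai}
\end{equation}
If $n_H=0$ there is no partner. If $n_H>0$, every other gauge field on the line has larger $T_3$ than $\chi$, and $H$ is not purely $\chi$. Hence $\sum_{i\neq0}a_i=z_\chi-\hat z_{00}<0$, and a partner pole must exist. The same argument applies to each $\eta$ line, where the field at the top vertex has the largest $T_3$. We obtain the third and fourth columns of Table~\ref{tbl}. No two rows agree in both, which proves (II).

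~\\
\noindent{\it Tests in the physical region.}
Extrapolating a measured function amplifies its errors, so we also give tests at finite energy. Take the two $\eta$'s to be identical, with mass $m_\eta$. Let $E_Z$ and $\beta_Z$ be the energy and velocity of the $Z$ in the $H$ frame, and $\theta$ the angle between $\eta$ and $Z$ in the $\eta\eta$ frame. Define
\begin{align}
x&=m^2-s,& X&=x+m_Z^2=2mE_Z,\nn\\
\beta&=\sqrt{1-4m_\eta^2/s},& \xi&=-\beta\beta_Z\cos\theta,
\end{align}
so that $s_{1,2}-m_\eta^2=X(1\pm\xi)/2$.

At $\theta=\pi/2$ we have $B_1=B_2\equiv B$ and $\epsilon\cdot J=2(A-B)\,\epsilon\cdot p$. Only the longitudinal polarization survives, with $\epsilon_L\cdot p=X\beta_Z/(2m_Z)$. Therefore
\begin{align}
F|_{\theta=\pi/2}&=(\beta_ZX/x)^2\,|N|^2,\nn\\
N&\equiv2x(A-B)\equiv N_0(x)+4z\,m_Z^2/X,
\label{eq:N0}
\end{align}
where $z$ is the eigenvalue of $\hat z$ for the $\eta$ field at the top vertex. The representations will enter only through the last term, which equals $2zm_Z^2/(mE_Z)$ and is small for a heavy $H$.

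In (a), (c) and (d) the $\eta$ is unmixed, so $z$ is its ordinary $Z$ charge and $B=2z/X$. Equation~(\ref{eq:ai}) and $z_\chi-2z=n_V/2$ give
\begin{equation}
N_0=n_V-2\sum_{i\neq0}\frac{a_i\Delta_i}{x+\Delta_i},\qquad\Delta_i=m_{H_i}^2-m^2.
\label{eq:Ngen}
\end{equation}
Let $\omega=1-|w_0|^2$ be the probability that $H$ is not $\chi$. With a single partner, $\hat z_{00}=z_\chi+n_H\omega/2$, and so $a_1=-n_H\omega/2$. This covers (d), and (c) with a quartic insertion.

In (b) we have $A=2z/x$. Here $\omega$ and $\Delta$ denote the corresponding quantities for $\eta$ and its partner $\eta'$. The two residues are $z-\omega/2$ and $\omega/2$, whence
\begin{equation}
B=\frac{2z}{X}+\frac{2\omega\Delta}{X(X-2\Delta)}.
\end{equation}
These expressions give the last column of Table~\ref{tbl}.

Now let $H$ and $\eta$ be the lightest states of their sets. In (b), either the additional decay $H\to\eta\eta'$ is open, or $X<2\Delta$ throughout the plot and $N_0$ rises with $x$. In (d), $N_0$ falls with $x$ and satisfies
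\begin{equation}
1<N_0<1+\omega<2\qquad\text{in class (d)}.
\label{eq:dbound}
\end{equation}
If $H$ is mostly $\chi$, i.e. $\omega\le1/2$, then
\begin{equation}
|N_0|<2\omega\le1\qquad\text{in class (c)}.
\label{eq:cbound}
\end{equation}
This also holds when the central line has two cubic insertions and three states. To see it, note that the Cauchy-Schwarz inequality and Eq.~(\ref{eq:ai}) imply
\begin{equation}
\Big(\sum_{i\neq0}|a_i|\Big)^2\le\frac{\omega}{1-\omega}\sum_{i\neq0}|\hat z_{i0}|^2.
\end{equation}
The last sum is the variance of $\tau=\hat z-z_\chi$ in the state $H$. The variable $\tau$ takes values in $\{0,\frac12,1\}$ and is nonzero with probability $\omega$, so $\langle\tau^2\rangle\le\langle\tau\rangle\le\omega$. For $\omega\le1/2$ the variance is therefore at most $\omega(1-\omega)$, and $\sum_{i\neq0}|a_i|\le\omega$. Since $0<\Delta_i/(x+\Delta_i)<1$, Eq.~(\ref{eq:cbound}) follows from Eq.~(\ref{eq:Ngen}).

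For such a state, the rate at a single $Z$ energy separates (c) from (d), and the partner need not be seen. If a single partner of known mass is present, Table~\ref{tbl} gives
\begin{equation}
\frac{d}{dx}\big[(x+\Delta)N_0(x)\big]=n_V
\label{eq:slope}
\end{equation}
in (c) and (d), for every $\omega$ and either sign of $\Delta$. The number of Higgs legs at the top vertex is then the slope of a straight line. This completes (III).

~\\
\noindent{\it Comment on closed channels and decoupling.}
If $m<m_1+m_2+m_Z$, one can use pair production instead, at the price of producing the partners. Photon and $Z$ exchange measure $\hat z_{ii}$ in diagonal pair production and $|\hat z_{ij}|$ in off-diagonal production. Consider a scalar line with $n$ Higgs legs and only the mixings of the diagram. Up to a common shift, the eigenvalues of $\hat z$ are $\{0\}$ for $n=0$, $\{0,\frac12\}$ for $n=1$, and $\{0,1\}$ or $\{0,\frac12,1\}$ for $n=2$. Let $\bar z$ be the mean of the $\hat z_{ii}$. Evaluating ${\rm Tr}(\hat z-\bar z)^2$ in the mass and gauge bases gives, in all four cases,
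\begin{equation}
\sum_i(\hat z_{ii}-\bar z)^2+\sum_{i\neq j}|\hat z_{ij}|^2=\frac{n^2}{8}.
\end{equation}
This fixes $n_H$ and $n_{\eta_k}$, which again separate the four classes. Like Eq.~(\ref{eq:plateau}), it applies to asymmetric placements too.

One limitation cannot be removed. For $\Delta\to\infty$ and $\omega\to1$, classes (b), (c) and (d) all give $N\to2+4z_\eta m_Z^2/X$, where $z_\eta$ is the $Z$ charge of the observed $\eta$. In this limit the partner can be integrated out, and all three diagrams reduce to a vertex $\eta^\dagger\eta^\dagger H\phi\phi$. The precision needed to tell them apart must then grow with the partner mass. The agreement of the three limits also checks Table~\ref{tbl}.

~\\
\noindent{\bf Collider Phenomenology of Models (A), (B) and (C).}

In the models of Ref.~\cite{Cao}, $H$ is a mixture of an isosinglet $\rho$ and a component of an isodoublet $\chi$. The relevant decay is $H^{--}\to\eta^-\eta^-Z$ in (A) and (B), with $z=-\frac12+s_W^2$. In (C) it is $H^{-2/3}\to\eta^{-1/3}\eta^{-1/3}Z$, with $z=-\frac12+\frac13s_W^2$. For (A) we take the potential to be even in $\eta$, as the dark $Z_2$ requires in (B).

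The $\eta$ decays produce missing energy, so $\theta$ may be hard to reconstruct. We therefore give the full angular dependence for an unmixed $\eta$. With $r=k_1-k_2$, Eq.~(\ref{eq:J}) becomes
\begin{equation}
\tfrac12\,\epsilon\cdot J=A\,\epsilon\cdot p-\frac{2z}{X}\,\frac{\epsilon\cdot p-\xi\,\epsilon\cdot r}{1-\xi^2}.
\end{equation}
From $r\cdot p=r\cdot q=X\xi/2$ one finds $\epsilon_L\cdot r/\epsilon_L\cdot p=\xi(1-2m_Z^2/X)/\beta_Z^2$. The transverse polarizations obey $\sum|\epsilon_T\cdot r|^2=s\beta^2\sin^2\theta$. Hence
\begin{align}
F={}&\beta_Z^2\left|\frac XxN+\frac{8zm_Z^2(2m^2-X)\beta^2\cos^2\theta}{X^2(1-\xi^2)}\right|^2\nn\\
&+\frac{64z^2m_Z^2\,s\beta^2\xi^2\sin^2\theta}{X^2(1-\xi^2)^2}.
\label{eq:full}
\end{align}

As an example, compare (A) with the class-(c) model that has the same $\eta$ and $\rho$ but a triplet $\chi$. Take $m=1$~TeV, a partner at $1.2$~TeV, $m_\eta=200$~GeV, $E_Z=300$~GeV and $s_W^2=0.231$. The angle-dependent term inside the modulus is then negative or zero, with magnitude below $0.095$. The second line is below $0.009$. At every angle,
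\begin{align}
\omega=0.01:&\quad F_{(c)}<0.02,\quad F_{(d)}>0.74,\nn\\
\omega=0.99:&\quad F_{(c)}<0.66,\quad F_{(d)}>1.6.
\end{align}
These are the two mass orderings for the mixing angle $\sin\alpha=0.1$ used in Ref.~\cite{Cao}. The gap survives integration over $\theta$, so here the $Z$ energy in the $H$ frame is the only kinematic variable needed.

The channel is not rare. For $m_Z\to0$ at fixed $v$, Eq.~(\ref{eq:full}) reduces to $F=|N_0|^2$. Integrating Eq.~(\ref{eq:def}) with the bound (\ref{eq:dbound}) shows that, in this limit, the lighter $H$ in class (d) obeys $R<\Gamma_3/\Gamma_2<4R$, where
\begin{equation}
R=\frac{m^2}{32\pi^2v^2}\left[1+2\varepsilon-\frac{4\varepsilon(1-\varepsilon)}{\beta_0}\ln\frac{1+\beta_0}{1-\beta_0}\right],
\end{equation}
$\varepsilon=m_\eta^2/m^2$ and $\beta_0=\sqrt{1-4\varepsilon}$. For $m_\eta=m/5$ we get $R=0.029\,(m/{\rm TeV})^2$. In the same limit, class (c) with $\omega\le1/2$ has $\Gamma_3/\Gamma_2<4\omega^2R$.

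The two-body mode can itself be large. With the couplings of Eq.~(\ref{eq:L}) and one lepton flavor, model (A) has
\begin{equation}
\frac{\Gamma_2}{\Gamma(H\to\ell\ell)}=\frac{(1-\omega)|\lambda|^2v^2\beta_0}{2\omega|h|^2m^2}.
\end{equation}
This equals $2.7$ for the masses above, $\omega=0.01$, and the choice $\lambda=h$ of Ref.~\cite{Cao}.

~\\
\noindent{\bf Summary.}
The Higgs insertions of the Zee-Babu skeleton can be identified without assuming that the loop particles are in the simplest representations. The normalized Dalitz density of $H\to\eta\eta Z$ tends to one if a Higgs leg sits at the top vertex and to zero otherwise. Its poles show which scalar lines carry Higgs legs. All four symmetric classes are thereby separated from one another, using the decays of a single resonance. When the lightest central scalar is mostly the field at the top vertex, the rate at one $Z$ energy decides between (c) and (d). These are exact tree-level statements about decay distributions. We have not studied backgrounds, detector effects or loop corrections, and we claim no discovery reach for a particular collider.

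~\\
\noindent{\bf Appendix: Neutrino Mass.}
Here we find all left-right symmetric class-(d) diagrams with one $\eta$ multiplet. Let $\psi$ be right-handed, with hypercharge $Y$. Then $\eta$, $\rho$ and $\chi$ have hypercharges $Y+\frac12$, $2Y$ and $2Y+\frac12$. Our $\rho$ and $\chi$ are the conjugates of those in Table~I of Ref.~\cite{Cao}. The fields $\psi$ and $\eta$ share a color representation ${\cal R}$, while $\rho$ and $\chi$ belong to some ${\cal S}\subset{\cal R}\otimes{\cal R}$, which we embed in the same way at both vertices. The interactions are
\begin{align}
-{\cal L}={}&f_{ac}\,\bar\psi_c[\eta L_a]_{j_\psi}+\tfrac12h_{cd}\,\rho^\dagger[\psi_c\psi_d]_{j_\rho}\nn\\
&+\mu\,\chi^\dagger[\rho\phi]_{j_\chi}+\tfrac12\lambda\,[\eta\eta]_K^\dagger[\chi\phi]_K+{\rm H.c.},
\label{eq:L}
\end{align}
where $[\ ]_j$ denotes coupling to isospin $j$ with normalized Clebsch-Gordan coefficients, and $j_\eta=j_\psi\pm\frac12$. At order $v^2$, and up to an overall phase,
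\begin{equation}
M_{ab}=\tfrac12v^2\lambda\mu\,C\sum_{c,d}f_{ac}h_{cd}f_{bd}\,I_{cd}.
\label{eq:M}
\end{equation}
The group factor is $C=\dim{\cal S}\;{\rm Tr}(UU')$. The map $U'$ takes isospin $j_\rho$ to $K$ by absorbing two $\phi^0$'s. The map $U$ takes the $\eta$ pair back to a $\psi$ pair by absorbing one neutrino on each line. If $\psi$ is vectorlike, a coupling of $\rho$ to its left-handed part adds a term proportional to $m_cm_d$~\cite{Cao} with the same $C$. We leave that coupling out.

Exchanging the two lines multiplies a pair of isospins $j$ with total isospin $\ell$ by $(-1)^{2j-\ell}$, and this exchange commutes with $U$. Since $2j_\psi$ and $2j_\eta$ differ by one, $C$ vanishes unless $K-j_\rho$ is odd. We thus need
\begin{align}
&K=j_\rho\pm1,\qquad j_\chi=\tfrac12(K+j_\rho),\nn\\
&0\le j_\rho\le2j_\psi,\qquad 0\le K\le2j_\eta,
\label{eq:list}
\end{align}
with $j_\rho$ and $K$ integers. Bose symmetry requires ${\cal S}$ to have exchange parity $(-1)^{2j_\eta-K}$, and $h_{cd}$ is then symmetric.

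Put $\kappa=\max(K,j_\rho)$ and $w=j_\psi+j_\eta+\frac12$. Both $U$ and $U'$ are components of isovector operators. The Wigner-Eckart theorem gives $|{\rm Tr}(UU')|=|uu'|(2\kappa+1)/3$, where $u$ and $u'$ are the matrix elements of these operators between highest-weight states. The two spin-$\frac12$ Clebsch-Gordan coefficients in $U'$ yield $|u'|^2=(2K+1)/(2\kappa+1)$.

To find $u$, we represent isospin $j$ by polynomials of degree $2j$ in two variables $\alpha,\gamma$, with $\|\alpha^p\gamma^q\|^2=p!\,q!$~\cite{Schwinger}. Absorbing a neutrino acts as $\alpha$ if $j_\psi>j_\eta$ and as $-\partial_\gamma$ otherwise, in both cases divided by $\sqrt{2j_\eta+1}$. The highest-weight states of a pair are
\begin{align}
P_{n,\ell}&=(\alpha_1\gamma_2-\gamma_1\alpha_2)^n(\alpha_1\alpha_2)^\ell,\quad n=2j-\ell,\nn\\
\|P_{n,\ell}\|^2&=\frac{n!\,(2\ell+n+1)!\,(\ell!)^2}{(2\ell+1)!}.
\end{align}
They satisfy $\alpha_1\alpha_2P_{n,\ell}=P_{n,\ell+1}$ and $\partial_{\gamma_1}\partial_{\gamma_2}P_{n+2,\ell-1}=-(n+1)(n+2)P_{n,\ell}$. These two relations and their adjoints cover all four cases, and give
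\begin{equation}
|u|^2=\frac{\kappa(w\pm\kappa)(w\pm\kappa+1)}{2(2\kappa+1)(2j_\eta+1)^2}.
\end{equation}
The sign is that of $(K-j_\rho)(j_\eta-j_\psi)$. Therefore
\begin{equation}
|C|=\frac{\dim{\cal S}}{3(2j_\eta+1)}\sqrt{\frac{(2K+1)\kappa(w\pm\kappa)(w\pm\kappa+1)}{2}}.
\end{equation}
For the lower sign, Eq.~(\ref{eq:list}) implies $\kappa\le w-1$. Hence $C\neq0$ in every case, and the conditions above are also sufficient. We find $|C|=1/2$ in (A) and (B), and $|C|=3$ in (C). Whether a given choice also permits a lower-order mass has to be checked separately~\cite{Sierra}.

The Euclidean loop integral in Eq.~(\ref{eq:M}) is
\begin{align}
I_{cd}={}&\int\!\frac{d^4k\,d^4l}{(2\pi)^8}\,
\frac{k\cdot l}{[(k-l)^2+m_\rho^2][(k-l)^2+m_\chi^2]}\nn\\
&\times\frac1{(k^2+m_c^2)(k^2+m_\eta^2)(l^2+m_d^2)(l^2+m_\eta^2)}.\nn
\end{align}
We split the two central propagators into partial fractions and integrate over $l$ with Feynman parameters $y$ and $y'$. With $t=k^2$, the result is
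\begin{align}
I_{cd}={}&\frac1{(16\pi^2)^2}\int_0^1\!dy'\!\int_0^1\!\frac{dy}y\int_0^\infty\!\frac{t^2\,dt}{(t+m_c^2)(t+m_\eta^2)}\nn\\
&\times\frac1{(t+M_\rho^2)(t+M_\chi^2)},\label{eq:I}\\
M_i^2={}&\frac{m_i^2}y+\frac{(1-y')m_\eta^2+y'm_d^2}{1-y},\qquad i=\rho,\chi.\nn
\end{align}
The $t$ integration gives
\begin{align}
I_{cd}&=\int_0^1\!dy'\!\int_0^1\!dy\,\frac{\ln(M_\rho^2/M_\chi^2)+G_\rho-G_\chi}{(16\pi^2)^2(m_\rho^2-m_\chi^2)},\label{eq:I2}\\
G_i&=\frac{t_1^2\ln t_1}{(t_1-1)(t_1-t_2)}+(t_1\leftrightarrow t_2),\nn
\end{align}
where $t_1=m_c^2/M_i^2$ and $t_2=m_\eta^2/M_i^2$. In (A)--(C) the mixing is included exactly if $m_\rho$ and $m_\chi$ are replaced by the two mass eigenvalues.

The loop function of Ref.~\cite{Cao}, whose light-fermion limit also appears in Ref.~\cite{Saad}, contains the $G_i$ but lacks the term $\ln(M_\rho^2/M_\chi^2)$. This term matters. The integrand of Eq.~(\ref{eq:I}) is positive and decreases with $m_c$, $m_d$ and $m_\eta$, so
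\begin{equation}
0<I_{cd}\le\frac{\ln(m_\rho^2/m_\chi^2)}{(16\pi^2)^2(m_\rho^2-m_\chi^2)},
\end{equation}
with equality when these three masses vanish. In that limit $G_i\to0$, and the whole neutrino mass comes from the logarithm. Equation~(\ref{eq:I2}) is thus needed in particular when $\eta$ is light enough for $H\to\eta\eta Z$ to be open.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. Lett. {\bf 43}, 1566 (1979).
\bibitem{ZB} T.~P.~Cheng and L.-F.~Li, Phys. Rev. D {\bf 22}, 2860 (1980); A.~Zee, Nucl. Phys. B {\bf 264}, 99 (1986); K.~S.~Babu, Phys. Lett. B {\bf 203}, 132 (1988).
\bibitem{Sierra} D.~Aristizabal Sierra, A.~Degee, L.~Dorame and M.~Hirsch, JHEP {\bf 03}, 040 (2015), arXiv:1411.7038.
\bibitem{Angel} P.~W.~Angel, N.~L.~Rodd and R.~R.~Volkas, Phys. Rev. D {\bf 87}, 073007 (2013), arXiv:1212.6111.
\bibitem{Cao} Q.-H.~Cao, S.-L.~Chen, E.~Ma, B.~Yan and D.-M.~Zhang, arXiv:1707.05896.
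\bibitem{Klein} C.~Klein, M.~Lindner and S.~Ohmer, arXiv:1901.03225.
\bibitem{Aguila} F.~del~Aguila and M.~Chala, JHEP {\bf 03}, 027 (2014), arXiv:1311.1510.
\bibitem{CLT} J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, Phys. Rev. D {\bf 10}, 1145 (1974).
\bibitem{Brod} J.~Brod and M.~Gorbahn, arXiv:1903.05116.
\bibitem{Hook} A.~Hook and A.~Katz, arXiv:1407.2607.
\bibitem{Henning} B.~Henning, D.~Lombardo, M.~Riembau and F.~Riva, arXiv:1812.09299.
\bibitem{BB} S.~J.~Brodsky and R.~W.~Brown, Phys. Rev. Lett. {\bf 49}, 966 (1982).
\bibitem{Schwinger} J.~Schwinger, {\it On Angular Momentum}, report NYO-3071 (1952); V.~Bargmann, Rev. Mod. Phys. {\bf 34}, 829 (1962).
\bibitem{Saad} S.~Saad, arXiv:1902.11254.
\end{thebibliography}

\end{document}
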